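\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\E{\mathcal{E}}
\newcommand\J{\mathcal{J}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Oo{\mathcal{O}}
\newcommand\g{{\mathfrak g}}
\newcommand\p{\partial}
\newcommand\LB{\mathrm{LB}}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Algebraic groups of Lie--B\"acklund transformations of ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For ODE systems in $n-1\ge2$ unknown functions there are invertible changes of variables that involve derivatives
of arbitrarily high order. We study algebraic groups of such transformations, assumed rational in the jets.

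We prove that every such group has rank at most $n$, whatever the order of the transformations, and that
every connected solvable one preserves a fibration whose fibers are described by one free function.
We deduce that a simple group of rank $n$ occurs if and only if it is not of type $G_2$, $F_4$ or $E_8$.
For point transformations only type $A_n$ occurs, by a theorem of Demazure.

In particular, the simple groups acting on pairs of ODEs have exactly the types $A_1$, $A_2$, $B_2$, $G_2$, $A_3$,
$B_3$, $C_3$. The two exceptional scalar equations of orders 5 and 7 in Lie's classification
turn out to be the first members of a series of ODE systems indexed by Dynkin diagrams.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Two simple Lie algebras of rank 2 occur as symmetry algebras of scalar ODEs.\footnote{We work over $\C$ and
write $y_j$ for the $j$-th derivative of $y$ with respect to $x$. All algebraic groups are linear and connected.}
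Apart from $y_2=0$ and $y_3=0$, their invariant equations of lowest order are
 \begin{equation}\label{L57}
 \begin{gathered}
9y_2^2y_5-45y_2y_3y_4+40y_3^3=0,\\
10y_3^3y_7-70y_3^2y_4y_6-49y_3^2y_5^2+280y_3y_4^2y_5-175y_4^4=0,
 \end{gathered}
 \end{equation}
see \cite{O,DuS}. The first admits $\mathfrak{sl}(3)$, acting by point transformations. The second admits
$\mathfrak{sp}(4)$, acting by contact transformations that cannot be conjugated to point ones.

For systems, nothing like the second example seems possible at first. By the Lie--B\"acklund theorem, a symmetry of
the Cartan distribution on $J^k(\C,\C^m)$ is a point transformation when $m\ge2$. Accordingly, Kruglikov and
Schneider \cite{KS} described the equations with essentially contact or essentially point symmetries for $m=1$,
and those with essentially point symmetries for $m=2$. They relied on Lie's lists of Lie algebras of vector fields.

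However, a change of variables need not preserve any finite jet space. It suffices that
 \begin{equation}\label{LBT}
X=\varphi(x,y,y_1,\dots,y_k),\qquad Y=\psi(x,y,y_1,\dots,y_k),\qquad y=(y^1,\dots,y^m),
 \end{equation}
has an inverse of the same form. The question whether there are such transformations of higher order goes back to
Lie \cite{L}. For $m=1$ they are all contact \cite{B,AI}. For $m\ge2$ there are many more, for instance
$(x,y,z)\mapsto(x,y,z+y_k)$.

Here is a less obvious example. Given functions $y(x),z(x)$, let $q=(1,x,y)^T$. Let $\eta(x)$ be the symmetric
$3\times3$ matrix of the conic osculating the graph of $y$, scaled to have its last entry equal to 1. The six linear
equations $\op{tr}(\eta^{(j)}S)=z_j$, $0\le j\le5$, determine a symmetric matrix $S(x)$, and $S'$ is proportional to $qq^T$.
Every generic curve of symmetric matrices with velocity of rank one arises in this way
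(Lemma \ref{linear}). This class of curves is preserved by
 $$
S\mapsto(AS+B)(CS+D)^{-1},\qquad \begin{pmatrix}A&B\\ C&D\end{pmatrix}\in Sp(6).
 $$
So $Sp(6)$ acts on curves in $\C^3$, although it has no nontrivial action on a manifold of dimension less than 5.

This raises the problem of what replaces Lie's lists: which groups act by transformations \eqref{LBT}?
Such a group acts on some finite-dimensional manifold, but the dimension of that manifold is not controlled by $m$,
so the usual dimension counts do not apply. We know of no earlier bound on the size of a simple group of
transformations \eqref{LBT}, even for $m=2$.

We treat this problem in the global algebraic setting. Put $n=m+1$, and let $\LB_n$ be the group of
transformations \eqref{LBT} that are rational together with their inverses. We prove the following.

\smallskip
\noindent$\bullet$ \textbf{Every algebraic subgroup of $\LB_n$ has rank at most $n$} (Theorem \ref{Trank}).

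\smallskip
\noindent$\bullet$ \textbf{Solvable subgroups are fiber-preserving} in a generalized sense: they preserve a
fibration of the space of curves whose fibers are described by one free function (Theorem \ref{Tfib}).

\smallskip
\noindent$\bullet$ \textbf{A simple adjoint group of rank $n$ embeds into $\LB_n$ if and only if it is not of
type $G_2$, $F_4$, $E_8$} (Theorem \ref{Tmain}).

\smallskip
These results decide which types of simple groups occur for which $n$, with two exceptions that we leave open:
$F_4$ for $n=5$, and $E_8$ for $9\le n\le56$. Table \ref{tab} compares the answer with the classical one for
point transformations, which is the least dimension of a flag variety.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Type & Point transformations & Lie--B\"acklund transformations\\ \hline\hline
$A_r$ & $r$ & $r$\\ \hline
$B_r$, $C_r$ $(r\ge2)$ & $2r-1$ & $r$\\ \hline
$D_r$ $(r\ge4)$ & $2r-2$ & $r$\\ \hline
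$E_6$ & 16 & 6\\ \hline
$E_7$ & 27 & 7\\ \hline\hline
$G_2$ & 5 & 3\\ \hline
$F_4$ & 15 & 5 or 6\\ \hline
$E_8$ & 57 & between 9 and 57\\ \hline
\end{tabular}
\medskip
\caption{The least $n$ for which a simple group acts nontrivially on curves in $\C^n$, that is, on ODE systems
in $n-1$ unknown functions.}\label{tab}
\end{table}

The rank bound is the main step, and it is proved in \S\ref{S1}. The proof is global: we twist the action of a torus by a
flat connection on a compact curve of large genus, and then let the connection tend to infinity.
In \S\ref{S2} we obtain the invariant fibration by degenerating the coordinate one.
In \S\ref{S3} we combine the two results to exclude $G_2$, $F_4$, $E_8$, and we realize the other groups by an elementary
construction. In \S\ref{S4} we find the ODE systems that generalize \eqref{L57} and give an application to Monge equations.
Earlier work and open questions are discussed in \S\ref{S5}. Appendix \ref{ApA} contains two standard facts about
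algebraic actions on fields.

\section{The rank of a Lie--B\"acklund group}\label{S1}

\subsection{Recollection on Lie--B\"acklund transformations}

Let $\J_n$ be the field of rational functions of $x$ and $y^i_j$, where $1\le i\le m=n-1$ and $j\ge0$.
Let $D_x$ be the total derivative.

 \begin{definition}
The group $\LB_n$ consists of the automorphisms $g$ of $\J_n$ over $\C$ such that $gD_xg^{-1}\in\J_n\cdot D_x$.
 \end{definition}

If $X=g(x)$ and $Y^i=g(y^i)$, then $gD_xg^{-1}=(D_xX)^{-1}D_x$. Hence $g$ is the prolongation of \eqref{LBT}.

It is convenient to pass to parametrized curves. Let $\Pp_n=\J_n(\dot x,\ddot x,\dots)$, with the derivation $\p$ given by
$\p f=\dot x\,D_xf$ for $f\in\J_n$, $\p\dot x=\ddot x$, and so on. This is the field $\C\langle x,y^1,\dots,y^m\rangle$
of differential rational functions in $n$ indeterminates. Every $g\in\LB_n$ extends uniquely to an automorphism of $\Pp_n$
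commuting with $\p$, namely by $\p^jx\mapsto\p^jX$. Our upper bounds will hold for all {\em differential
automorphisms\/} of $\Pp_n$, that is, all automorphisms over $\C$ commuting with $\p$.

 \begin{definition}
An action of an algebraic group $G$ on a field $K\supset\C$ is {\em algebraic\/} if $K$ is an increasing union of
$G$-stable subfields, each equivariantly isomorphic to the function field of a $G$-variety.
An algebraic subgroup of $\LB_n$ is an algebraic group acting faithfully and algebraically on $\J_n$ by elements of $\LB_n$.
 \end{definition}

By Weil's regularization theorem \cite{W}, the action is algebraic whenever $X$ and $Y^i$ are rational functions on
$G\times J^k$ for some $k$. No bound on $k$ is imposed. If the action on $\J_n$ is algebraic, then so is the action on $\Pp_n$.
Indeed, a $G$-stable subfield $\C(M)$ and its derivatives up to order $l$ generate the function field of a $G$-stable
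subvariety of the space of $l$-jets of parametrized curves in $M$. The Lie algebra of $G$ then acts on $\Pp_n$ by
derivations commuting with $\p$.

For a differential field $L$ we write $d(L)$ for its differential transcendence degree over $\C$. Thus $d(\Pp_n)=n$.

\subsection{A strategy for bounding the rank}\label{strategy}

The bound will follow from a statement about eigenfunctions.

 \begin{prop}\label{indep}
Let $K=\C(\tau)\langle y^1,\dots,y^n\rangle$, where $\p\tau=1$. Let $\xi_1,\dots,\xi_r$ be derivations of $K$ over $\C(\tau)$
that commute with each other and with $\p$. Suppose that nonzero $t_1,\dots,t_r\in K$ satisfy $\xi_it_j=\delta_{ij}t_j$.
Then $t_1,\dots,t_r$ are differentially algebraically independent over $\C(\tau)$.
 \end{prop}

The proof occupies \S\S\ref{strategy}--\ref{large}. Suppose that the $t_j$ are dependent. Each $t_j$ is differentially
algebraic over $b_j=\p t_j/t_j$, so the $b_j$ are dependent too:
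 \begin{equation}\label{rel}
R(b_1,\dots,b_r)=0
 \end{equation}
for a nonzero differential polynomial $R$ with coefficients in $\C[\tau]$. Let $\delta$ be the total degree of $R$ in the
$b_j$ and their derivatives, and let $R_\delta$ be its homogeneous part of this degree. We will do the following.
 \begin{enumerate}
\item Choose holomorphic forms $a_j\,d\tau$ on a compact curve $C$ such that $R_\delta(a)\ne0$.
\item Solve \eqref{rel} in the form $b_j=\p f_j/f_j-sa_j$, where $s$ is a formal parameter.
\item Show that the $f_j$ are rational functions on $C$ with coefficients in $\C((s))$.
\item Pass to a valuation for which $s$ is large. The logarithmic derivatives of the $f_j$ remain bounded, which forces $R_\delta(a)=0$.
 \end{enumerate}

For step (1), let $C$ be the smooth projective curve $v^2=\Pi(\tau)$, where $\Pi$ is squarefree of degree $2\gamma+1$
and $\gamma$ exceeds the order of $R$. The forms $q(\tau)\,d\tau/v$ with $\deg q<\gamma$ are holomorphic.
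At a generic point of $C$ the functions $q/v$ realize all jets of order $\gamma-1$.
So we can choose $a_j=q_j/v$ with $R_\delta(a)\neq0$. We equip $k=\C(C)$ with the derivation $\p=d/d\tau$.

Write $t_j=P_j/Q_j$ with $P_j,Q_j$ in the ring $\C[\tau]\{y\}$ of differential polynomials. Choose a nonzero
$\Delta\in\C[\tau]\{y\}$ divisible by all $P_j$, $Q_j$ and by the denominators of all $\xi_iy^l$. The ring
 $$
A=\C[\tau]\{y\}[1/\Delta]
 $$
contains $t_j^{\pm1}$ and is stable under $\p$ and the $\xi_i$. Fix $Y_0\in\C[\tau]^n$ with $\Delta(Y_0)\ne0$.

Let $S\subset C$ be the finite set consisting of the point $\tau=\infty$ and the zeros of $v\,\Delta(Y_0)$.
The ring $\Oo$ of regular functions on $C\setminus S$ is stable under $\p$ and contains $a_j$ and $1/\Delta(Y_0)$.
For $p\in S$ choose a local parameter $z_p\in\Oo$ at $p$, and let $k_p=\C((z_p))$. Since $a_j\,d\tau$ is holomorphic,
there are $c_{j,p}\in\C[[z_p]]$ with $\p c_{j,p}=a_j$.

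\subsection{Twisted solutions}

Let $\mathcal R$ be $\Oo$ or one of the fields $k_p$, and extend $\p$ to $\mathcal R[[s]]$ coefficientwise.
A {\em twisted solution\/} over $\mathcal R$ is a homomorphism of $\C[\tau]$-algebras $\phi:A\to\mathcal R[[s]]$ such that
 \begin{equation}\label{twist}
\p\phi(f)=\phi(\p f)+s\sum_{i=1}^ra_i\,\phi(\xi_if),\qquad f\in A.
 \end{equation}

 \begin{lemma}\label{unique}
For every $Y\in\mathcal R[[s]]^n$ with $Y\equiv Y_0\bmod s$ there is a unique twisted solution with $\phi(y)=Y$.
 \end{lemma}

 \begin{proof}
Both sides of \eqref{twist} are derivations along $\phi$. So it suffices to impose \eqref{twist} on the generators $\p^ly$,
where it reads
 $$
\phi(\p^{l+1}y)=\p\phi(\p^ly)-s\sum_ia_i\,\phi(\xi_i\p^ly).
 $$
Modulo $s$ this gives $\phi(\p^ly)=\p^lY_0$, so $\phi(\Delta)$ is invertible. If $\phi$ is known modulo $s^N$,
then the formula defines $\phi(\p^ly)$ modulo $s^{N+1}$ by induction on $l$. This defines $\phi$ modulo $s^{N+1}$.
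 \end{proof}

For an arbitrary $Y\in\Oo[[s]]^n$, the pole orders of the coefficients of $\phi(t_j)$ may grow with the power of $s$ in an
uncontrolled way. We choose $Y$ so that, near each point of $S$, the twisted solution comes from an untwisted one with
bounded poles.

 \begin{lemma}\label{glue}
There are a twisted solution $\phi$ over $\Oo$, an integer $e$, and elements
$Z_p\in z_p^{-e}\C[[z_p,s]]^n$ for $p\in S$, such that $Z_p\equiv Y_0\bmod s$ and
 \begin{equation}\label{local}
\phi(t_j)=\exp(sc_{j,p})\,\frac{P_j(Z_p)}{Q_j(Z_p)}\quad\text{in }\ k_p[[s]].
 \end{equation}
 \end{lemma}

 \begin{proof}
Let $Z=\sum Z_Ns^N\in k_p[[s]]^n$ with $Z_0=Y_0$. Substitution of $Z$ for $y$ is a differential homomorphism
$A\to k_p[[s]]$. In multi-index notation, put
 $$
\phi_Z(f)=\sum_{\mu\in\mathbb N^r}\frac{s^{|\mu|}c_p^\mu}{\mu!}\,(\xi^\mu f)(Z),\qquad c_p=(c_{1,p},\dots,c_{r,p}).
 $$
This is a ring homomorphism by the Leibniz rule. It satisfies \eqref{twist}, because $\p c_{i,p}=a_i$ and all the derivations commute.
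We have $\phi_Z(t_j)=\exp(sc_{j,p})\,t_j(Z)$. Moreover, the coefficient of $s^N$ in $\phi_Z(y)$ is $Z_N+H_N$,
where $H_N\in k_p^n$ depends only on $Z_0,\dots,Z_{N-1}$.

Regard $S$ as a reduced divisor. Take $e$ so large that $H^1(C,\Oo_C(eS))=0$ and that the poles of $Y_0$ have order at most $e$.
The vanishing of $H^1$ means that
 \begin{equation}\label{ML}
\bigoplus_{p\in S}k_p=\Oo+\bigoplus_{p\in S}z_p^{-e}\C[[z_p]],
 \end{equation}
where $\Oo$ is embedded diagonally. Suppose that $Z_{p,0},\dots,Z_{p,N-1}$ have been chosen for all $p$.
By \eqref{ML} there are $Y_N\in\Oo^n$ and $Z_{p,N}\in z_p^{-e}\C[[z_p]]^n$ with $Y_N=Z_{p,N}+H_{p,N}$ for all $p\in S$.

We obtain $Y=\sum Y_Ns^N\in\Oo[[s]]^n$ with $Y=\phi_{Z_p}(y)$ for every $p$. Let $\phi$ be the twisted solution over $\Oo$
with $\phi(y)=Y$. By uniqueness in Lemma \ref{unique}, it coincides with $\phi_{Z_p}$ over $k_p$.
 \end{proof}

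\subsection{Algebraization and the limit of large twist}\label{large}

Put $f_j=\phi(t_j)$, which is a unit of $\Oo[[s]]$. Let $\Lambda=\C((s))$, and regard $k\otimes_\C\Lambda$ as a
differential subring of $k((s))$.

 \begin{lemma}\label{alg}
Each $f_j$ belongs to the field of fractions of $k\otimes_\C\Lambda$.
 \end{lemma}

 \begin{proof}
The derivation $\p$ raises pole orders at $p$ by a bounded amount. Hence $P_j(Z_p)$ and $Q_j(Z_p)$ lie in
$\C[[z_p,s]][1/z_p]$, and they are nonzero modulo $s$. By the Weierstrass preparation theorem, $Q_j(Z_p)$ is a unit
of this ring times a monic polynomial $h_p\in\C[[s]][z_p]$.

Put $h=\prod_{p\in S}h_p$. This is a nonzero element of $\Oo\otimes_\C\C[[s]]$. By \eqref{local}, the series $hf_j\in\Oo[[s]]$ lies in
$\C[[z_p,s]][1/z_p]$ for every $p\in S$. So all its coefficients lie in one finite-dimensional space
$H^0(C,\Oo_C(e'S))$, and therefore $hf_j\in k\otimes_\C\Lambda$.
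 \end{proof}

 \begin{proof}[End of the proof of Proposition \ref{indep}]
We have $\xi_ib_j=\p(\xi_it_j/t_j)=0$. By \eqref{twist}, $\phi$ commutes with $\p$ on the differential subring
generated by $\tau$ and the $b_j$. Again by \eqref{twist}, $\phi(b_j)=\beta_j-sa_j$, where $\beta_j=\p f_j/f_j$.
Thus \eqref{rel} gives
 \begin{equation}\label{final}
R(\beta-sa)=0.
 \end{equation}

Extend the valuation of $\C(s)$ at $s=\infty$ to a Krull valuation $\nu$ of the field $\Lambda$. It is trivial on $\C$, and $\nu(s)<0$.
For $F=\sum e_\alpha\otimes\lambda_\alpha\in k\otimes_\C\Lambda$, with the $e_\alpha$ linearly independent over $\C$, put
$\nu(F)=\min\nu(\lambda_\alpha)$. This is the usual Gauss extension. It is multiplicative, because the tensor product over $\C$ of $k$
with the residue field of $\nu$ is a domain. So it extends to a valuation of the field of fractions, trivial on $k$.

The derivation $\p$ acts only on the first tensor factor, so $\nu(\p F)\ge\nu(F)$. By the quotient rule the same inequality holds for
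fractions. By Lemma \ref{alg}, all the $\beta_j$ and their derivatives therefore have $\nu\ge0$. Consequently
 $$
\nu\bigl(R(\beta-sa)-(-s)^\delta R_\delta(a)\bigr)\ge(\delta-1)\nu(s)>\delta\,\nu(s)=\nu\bigl(s^\delta R_\delta(a)\bigr).
 $$
This contradicts \eqref{final}.
 \end{proof}

We can now bound the rank.

 \begin{theorem}\label{Trank}
Let a torus $T$ with Lie algebra $\mathfrak t$ act algebraically on $\Pp_n$ by differential automorphisms, and let
$L\subset\Pp_n$ be a $T$-stable differential subfield. Then $\{\xi\in\mathfrak t:\xi L=0\}$ has codimension at most $d(L)$ in $\mathfrak t$.

Every algebraic subgroup of $\LB_n$ has rank at most $n$. If it fixes $x$, then its rank is at most $n-1$.
 \end{theorem}

 \begin{proof}
By Lemma \ref{eigen}, $L$ is generated by eigenfunctions of $T$. So the codimension in question is the rank $r$ of the lattice of
their weights. Choose eigenfunctions $t_1,\dots,t_r\in L$ with independent weights, and choose $\xi_i\in\mathfrak t$ dual to these weights.
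Proposition \ref{indep}, applied to $\Pp_n(\tau)$, gives $r\le d(L)$.

If the action is faithful and $L=\Pp_n$, then $r=\dim T$, so $\dim T\le n$. If $T\subset\LB_n$ fixes $x$, then it commutes with $D_x$,
and the same argument applies to $\J_n=\C(x)\langle y^1,\dots,y^{n-1}\rangle$ with $\tau=x$.
 \end{proof}

\section{Solvable groups are fiber-preserving}\label{S2}

The subfield of $\Pp_n$ generated by $n-1$ of the indeterminates defines a fibration of the space of curves.
A given group has no reason to preserve it. We move this fibration by the group and pass to a limit, as in the
proof of Borel's fixed point theorem. In this section $K=\Pp_n=\C\langle y^1,\dots,y^n\rangle$, and $B$ is a connected solvable
group acting algebraically on $K$ by differential automorphisms.

\subsection{Limits of subfields}

Let $U=\{u_c\}\subset B$ be a subgroup isomorphic to $\C$ or $\C^\times$, with coordinate $c$. An element $h\in K(s)$ has a value
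$h(c)\in K$ for almost all (all but finitely many) $c\in\C$, and it is determined by these values. For a subfield $\C\subset F\subset K$ put
 \begin{align*}
\tilde F&=\{h\in K(s): h(c)\in u_cF\text{ for almost all }c\},\\
F^\infty&=\{h(\infty):h\in\tilde F,\ h\text{ is regular at }s=\infty\}.
 \end{align*}
Thus $F^\infty\subset K$ is the residue field of $\tilde F$ at $s=\infty$. Clearly $\C^\infty=\C$ and $K^\infty=K$.

 \begin{lemma}\label{limit}
The operation $F\mapsto F^\infty$ has the following properties.
 \begin{enumerate}
\item It preserves inclusions and commutes with increasing unions.
\item If $F\subset F_1$, then $\op{trdeg}(F_1^\infty/F^\infty)\le\op{trdeg}(F_1/F)$.
\item If $\p F\subset F_1$, then $\p F^\infty\subset F_1^\infty$.
\item $F^\infty$ is $U$-stable. If $F$ is stable under a subgroup $B'$ normalized by $U$, then so is $F^\infty$.
 \end{enumerate}
 \end{lemma}

 \begin{proof}
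Since the action is algebraic, the rule $(\mu h)(c)=u_c(h(c))$ defines an automorphism $\mu$ of $K(s)$.
By Lemma \ref{interp}, $\tilde F=\mu(F(s))$. This gives (1), and also the equality
$\op{trdeg}(\tilde F_1/\tilde F)=\op{trdeg}(F_1/F)$. Elements whose residues are algebraically independent over $F^\infty$ are
algebraically independent over $\tilde F$, which gives (2).

Extend $\p$ to $K(s)$ by $\p s=0$. Then $\p$ commutes with evaluation at $c$ and at $\infty$, which gives (3).

For (4), let $h\in\tilde F$ be regular at $\infty$. If $b\in B'$, then $bu_cF=u_cF$, so $bh\in\tilde F$.
For $u_a\in U$, the function $u_a(h(s-a))$, respectively $u_a(h(s/a))$, lies in $\tilde F$. The values of these functions at
$\infty$ are $b(h(\infty))$ and $u_a(h(\infty))$.
 \end{proof}

\subsection{The invariant fibration}

Consider pairs of increasing sequences of subfields $F_j,E_j\subset K$, $j\ge0$, such that
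 \begin{equation}\label{chains}
 \begin{aligned}
&\p F_j\subset F_{j+1},&&\op{trdeg}(F_j/\C)\le(n-1)j,&&\textstyle\bigcup F_j=E_0,\\
&\p E_j\subset E_{j+1},&&\op{trdeg}(E_{j+1}/E_j)\le1,&&\textstyle\bigcup E_j=K.
 \end{aligned}
 \end{equation}
One such pair is $F_j=\C(\p^ly^i:i<n,\ l<j)$, $E_j=E_0(\p^ly^n:l<j)$. By Lemma \ref{limit}, conditions \eqref{chains} survive the
passage to the limit.

There is a chain $1=B_0\subset\dots\subset B_N=B$ with $B_i=U_iB_{i-1}$, where $U_i$ is isomorphic to $\C$ or $\C^\times$ and
normalizes $B_{i-1}$. Take limits along $U_1,\dots,U_N$ in turn. By Lemma \ref{limit}(4), we obtain a pair \eqref{chains} in which all the fields
are $B$-stable.

The first line of \eqref{chains} shows that $E_0$ is a differential field with $d(E_0)\le n-1$. Indeed, $n$ differentially
independent elements of $F_j$ would give $n(l+1)\le(n-1)(j+l)$ for all $l$. Let $L$ consist of the elements of $K$ that are
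differentially algebraic over $E_0$. It is a $B$-stable differential field with $d(L)\le n-1$, and every element of $K\setminus L$ is
differentially transcendental over $L$.

Let $\bar E_j$ be the algebraic closure in $K$ of the compositum $LE_j$. These fields are $B$-stable, they satisfy the second line of
\eqref{chains}, and $\bar E_0=L\ne K$. Let $j$ be the first index with $\bar E_j\ne L$. Put $E=\bar E_j$ and take $w\in E\setminus L$.
The field $\bar E_{j+i}$ has transcendence degree at most $i+1$ over $L$, and it contains the algebraically independent elements
$w,\p w,\dots,\p^iw$. Hence it is algebraic over $L\langle w\rangle$. We have proved the following.

 \begin{theorem}\label{Tfib}
Let a connected solvable group $B$ act algebraically on $\Pp_n$ by differential automorphisms. Then there are $B$-stable subfields
$L\subset E\subset\Pp_n$ such that
 \begin{itemize}
\item $L$ is a differential field and $d(L)=n-1$;
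\item $\op{trdeg}(E/L)=1$;
\item $\Pp_n$ is algebraic over $L\langle w\rangle$ for every $w\in E\setminus L$.
 \end{itemize}
 \end{theorem}

Here $L$ is the base of the fibration and $w$ is a free function on its fibers. An element of $B$ sends $w$ to an
algebraic function of $w$ with coefficients in $L$, in which no derivative of $w$ appears.

\section{Simple groups of Lie--B\"acklund transformations}\label{S3}

Let $G$ be semisimple, with maximal torus $T$, Borel subgroup $B=TN$, simple roots $\alpha_i$ and root vectors $e_\beta$.
Call a simple group {\em admissible\/} if some simple root has coefficient 1 in its highest root.
The admissible types are $A_r$, $B_r$, $C_r$, $D_r$, $E_6$ and $E_7$.

\subsection{The obstruction in maximal rank}

 \begin{prop}\label{obstr}
Let a semisimple group $G$ of rank $n$ act algebraically on $\Pp_n$ by differential automorphisms, with finite kernel.
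Then $G$ has an admissible simple factor.
 \end{prop}

 \begin{proof}
Take $L\subset E$ as in Theorem \ref{Tfib} for the Borel subgroup $B$. Both fields are stable under its Lie algebra $\mathfrak b$
(Appendix \ref{ApA}), so $\mathfrak h=\{\zeta\in\mathfrak b:\zeta L=0\}$ is an ideal of $\mathfrak b$.
Since $d(L)=n-1$, Theorem \ref{Trank} gives a nonzero $\xi\in\mathfrak t\cap\mathfrak h$.

The restriction map $\mathfrak h\to\op{Der}_L(E)$ is injective. Indeed, an element of the kernel commutes with $\p$, so it annihilates
$L\langle w\rangle$, and hence also the algebraic extension $\Pp_n$. The space $\op{Der}_L(E)$ has dimension 1 over $E$,
so it is spanned by $\xi$.

If $\beta>0$ and $\beta(\xi)\neq0$, then $e_\beta\in\mathfrak h$, because $[\xi,e_\beta]=\beta(\xi)e_\beta$. For any root vector
$e_\beta\in\mathfrak h$ write $e_\beta=f_\beta\,\xi$ on $E$, with $f_\beta\in E^\times$. Then $\xi f_\beta=\beta(\xi)f_\beta$, and therefore
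 \begin{equation}\label{comm}
[e_\beta,e_{\beta'}]=\bigl(\beta'(\xi)-\beta(\xi)\bigr)f_\beta f_{\beta'}\,\xi\qquad\text{on }E,\quad\text{for }e_\beta,e_{\beta'}\in\mathfrak h.
 \end{equation}

Choose a simple factor of $G$ having a root that does not vanish on $\xi$, and let $\theta=\sum n_i\alpha_i$ be its highest root.
The ideal $\mathfrak h$ contains a root vector of this factor, so it contains $e_\theta$. As $e_\theta$ commutes with all positive root vectors,
\eqref{comm} shows that every positive root takes on $\xi$ either the value $0$ or the value $\theta(\xi)$. In particular $\theta(\xi)\ne0$. Now
 $$
\theta(\xi)=\sum_in_i\alpha_i(\xi)=\theta(\xi)\sum_{i:\,\alpha_i(\xi)\ne0}n_i ,
 $$
so one of the $n_i$ equals 1.
 \end{proof}

\subsection{Realization of the admissible groups}\label{real}

We use the normal form of a controllable linear system with one input, cf.\ \cite{Br}.

 \begin{lemma}\label{linear}
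Let $F$ be a differential field with field of constants $\C$, and let the components of $b\in F^d$ be linearly independent over $\C$.
Adjoin indeterminates $v=(v^1,\dots,v^d)$ and $u,u',u'',\dots$, and put $v'=ub$. The resulting differential field equals $F\langle y\rangle$, where
 \begin{equation}\label{flat}
y=\frac{\det(b,b',\dots,b^{(d-2)},v)}{W},\qquad W=\det(b,b',\dots,b^{(d-1)}),
 \end{equation}
and $y$ is differentially transcendental over $F$.
 \end{lemma}

 \begin{proof}
The Wronskian $W$ is nonzero. Write $y=\eta(v)$, where $\eta$ is a covector over $F$. Then $\eta(b^{(j)})=0$ for $j<d-1$ and $\eta(b^{(d-1)})=1$.
By differentiation, $\eta^{(i)}(b^{(j)})$ equals $0$ for $i+j<d-1$ and $(-1)^i$ for $i+j=d-1$. So $\eta,\dots,\eta^{(d-1)}$ is a basis, and
 $$
y^{(i)}=\eta^{(i)}(v)\quad(i<d),\qquad y^{(d)}=\eta^{(d)}(v)+(-1)^{d-1}u.
 $$
Hence $v$ and $u$ lie in $F\langle y\rangle$. As $u$ is differentially transcendental over $F$, so is $y$.
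 \end{proof}

Let $G$ be an adjoint group of rank $n$ with only admissible factors, and write $e_i=e_{\alpha_i}$.
The vectors $e_1,\dots,e_n$ define a $G$-invariant distribution on the flag variety $G/B^-$.
Its integral curves are called {\em horizontal}. In the open cell, which we identify with $N$, they satisfy
 \begin{equation}\label{hor}
g^{-1}g'=u_1e_1+\dots+u_ne_n
 \end{equation}
with arbitrary functions $u_i$. The group $G$ acts algebraically and faithfully on the field $K_n$ of rational functions of
jets of unparametrized horizontal curves. It preserves the total derivative up to a factor.

Every connected subdiagram of an admissible Dynkin diagram is admissible. So we can number the simple roots in such a way that
$\alpha_i$ has coefficient at most 1 in every root spanned by $\alpha_1,\dots,\alpha_i$. Let $N_i\subset N$ be the subgroup whose Lie algebra is
generated by $e_1,\dots,e_i$. Then $N_i=\exp(V_i)\rtimes N_{i-1}$, where $V_i$ is spanned by those root vectors of $N_i$ whose roots involve $\alpha_i$.
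By the choice of numbering $V_i$ is Abelian, and it is generated by $e_i$ as an $N_{i-1}$-module.

Let $K_i$ be the field of jets of unparametrized horizontal curves in $N_i$. We take the coordinate $x$ on $N_1\simeq\C$ as the
independent variable, so that $u_1=1$ and $K_1=\C(x)=\J_1$. A curve $g=\exp(v)h$ in $N_i$ is horizontal if and only if $h$ is
horizontal in $N_{i-1}$ and
 \begin{equation}\label{step}
v'=u_i\,b,\qquad b=\op{Ad}(h)e_i .
 \end{equation}
The components of $b$ are functions on $N_{i-1}$. They are linearly independent over $\C$, because the orbit of $e_i$ spans $V_i$.
If $K_{i-1}\simeq\J_{i-1}$, then Lemma \ref{linear} gives $K_i=K_{i-1}\langle y^{i-1}\rangle\simeq\J_i$. By induction we obtain:

 \begin{prop}\label{exist}
Formulas \eqref{flat} and \eqref{step} identify $K_n$ with $\J_n$. They embed $G$ into $\LB_n$ as an algebraic subgroup.
 \end{prop}

For type $C_2$ this is the contact symmetry group of $y_3=0$. For type $C_3$ it is, up to a change of variables, the example from the Introduction.

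\subsection{The classification}

An algebraic subgroup of $\LB_n$ is also one of $\LB_{n+1}$, acting trivially on the new unknown.
Recall that $G_2\subset SO(7)$ and $F_4\subset E_6$, and that $E_8$ acts on a rational variety of dimension 57.
Theorem \ref{Trank} and Propositions \ref{obstr} and \ref{exist} now give our main classification result.

 \begin{theorem}\label{Tmain}
Let $G$ be a semisimple adjoint group of rank $r$.
 \begin{itemize}
\item If $G$ has no factor of type $G_2$, $F_4$, $E_8$, then it is isomorphic to an algebraic subgroup of $\LB_n$ if and only if $n\ge r$.
\item If all factors of $G$ have type $G_2$, $F_4$ or $E_8$, then for $n\le r$ no algebraic subgroup of $\LB_n$ is isogenous to $G$.
\item The group $G_2$ is an algebraic subgroup of $\LB_n$ if and only if $n\ge3$. The group $F_4$ is one for $n\ge6$, and $E_8$ is one for $n\ge57$.
 \end{itemize}
 \end{theorem}

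 \begin{cor}
The simple groups acting on pairs of ODEs, that is, the simple algebraic subgroups of $\LB_3$, have exactly the types
$A_1$, $A_2$, $B_2$, $G_2$, $A_3$, $B_3$, $C_3$.
 \end{cor}

By Table \ref{tab}, the groups of types $G_2$, $B_3$, $C_3$ are not conjugate to groups of point transformations.
The same holds for every simple subgroup of $\LB_n$ of rank $n$ that is not of type $A_n$.
Nor do transformations of higher order help to make the simple groups of maximal rank fiber-preserving:

 \begin{cor}
For $n\ge2$, no simple algebraic subgroup of $\LB_n$ of rank $n$ is conjugate in $\LB_n$ to a group of transformations \eqref{LBT} with $X=\varphi(x)$.
 \end{cor}

 \begin{proof}
A simple Lie algebra of rank at least 2 acts trivially on a line. So the conjugate group would fix $x$, contrary to Theorem \ref{Trank}.
 \end{proof}

\section{Miscellaneous results}\label{S4}

In \S\ref{ODEs} we describe ODE systems invariant under the groups of \S\ref{real}. In \S\ref{Monge} we give an example showing that
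Proposition \ref{indep} has no local proof.

\subsection{A series of exceptional ODE systems}\label{ODEs}

Let $G$ be simple, adjoint and admissible, of rank $n\ge2$. Call a horizontal curve {\em regular\/} if all the $u_i$ in \eqref{hor} are nonzero.
This condition is $G$-invariant and makes sense on all of $G/B^-$. Let $W_2,\dots,W_n$ be the Wronskians of the successive steps \eqref{step}.
Where they do not vanish, the correspondence between regular horizontal curves in $N$ and their images $y(x)$ is defined in both directions.
The next lemma shows that no invariant family of regular curves is lost in the new coordinates.

 \begin{lemma}\label{visible}
Let $\Gamma$ be a germ of a regular horizontal curve. For generic $g\in G$, a generic point of $g\Gamma$ lies in $N$, and $W_2\cdots W_n\ne0$ at this point.
 \end{lemma}

 \begin{proof}
At the $T$-fixed point of the Bruhat cell $N\sigma B^-/B^-$, the horizontal space has weights $\sigma\alpha_i$. The cell is tangent to a regular vector
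only if all these roots are positive, that is, only if $\sigma=1$. So every regular curve meets the open cell, and we may assume that $\Gamma\subset N$.

It suffices to find, for each $i$ separately, a translate on which $W_i\not\equiv0$. The projection $N\to N_i$ commutes with the local action of the
semisimple subgroup with simple roots $\alpha_1,\dots,\alpha_i$. Replacing $G$ by this subgroup, we may assume that $i=n$.
By \eqref{step}, $W_n\not\equiv0$ means that the curve $v(x)$ lies in no affine hyperplane of $V_n$.

Let $P^-\supset B^-$ be the maximal parabolic subgroup corresponding to $\alpha_n$. Embed $G/P^-$ into the projectivization of an irreducible module $M$,
as the orbit of the line through a lowest weight vector $o$. Let $\ell\in M^*$ be a highest weight vector, and let $\mathcal C\subset M^*$ be the closed cone over its orbit.
The functions $v\mapsto\ell_1(\exp(v)o)$, $\ell_1\in T_\ell\mathcal C=\g\ell$, are exactly the affine functions on $V_n$.
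Consider the linear map
 $$
\rho:\ \ell_1\mapsto\ell_1\bigl(\exp(v(x))o\bigr)
 $$
from $M^*$ to germs of functions of $x$. Then $W_n\not\equiv0$ on $g^{-1}\Gamma$ if and only if $\rho$ is injective on $T_{g\ell}\mathcal C$.

Since $g^{-1}\Gamma$ meets the open cell, $\rho(g\ell)\ne0$ for all $g$. Thus $\ker\rho\cap\mathcal C=\{0\}$, so $\rho$ is a finite map on $\mathcal C$.
Hence it is an immersion at a generic point of $\mathcal C$.
 \end{proof}

The differential invariants of regular horizontal curves are known from the Drinfeld--Sokolov reduction \cite{DS,BD}.
Include $e=\sum e_i$ in a principal $\mathfrak{sl}(2)$-triple $(e,h,f)$ with $h\in\mathfrak t$. Let $p_1=f,p_2,\dots,p_n$ be a homogeneous basis of the centralizer of $f$,
corresponding to the exponents $1=m_1<m_2\le\dots\le m_n$. A regular horizontal curve with parameter $x$ has a unique lift $g(x)\in G$ such that
 $$
g^{-1}g'=e+w_1p_1+\dots+w_np_n .
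 $$
Under a change of parameter, $w_1$ transforms as a projective connection, while $w_i\,dx^{m_i+1}$ is unchanged for $i\ge2$.
So $w_2,\dots,w_n\in\J_n$ are relative differential invariants of $G$. Two regular curves are $G$-equivalent exactly when their collections $w_1,\dots,w_n$
agree up to a change of parameter. Hence every system of equations on the $w_i$ that is independent of the parameter gives a $G$-invariant ODE system.

The simplest one is $w_2=\dots=w_n=0$. It says that the lift stays in a coset of the principal $PGL(2)$.
So its solutions are the translates of the orbit $\Gamma_0\simeq\mathbb P^1$ of this subgroup through the base point.
The elements of $\g$ vanishing along $\Gamma_0$ form an $\mathfrak{sl}(2)$-submodule contained in $\mathfrak b^-$. It is zero, because the centralizer of $e$ lies in $\mathfrak n$.
Thus the stabilizer of $\Gamma_0$ has dimension 3. Together with Lemma \ref{visible} this gives:

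 \begin{theorem}
For every simple adjoint group $G$ of rank $n\ge2$, other than $G_2$, $F_4$, $E_8$, the equations $w_2=\dots=w_n=0$ on regular curves define an irreducible ODE system $\E_G$
in $n-1$ unknown functions. Its general solution depends on $\dim G-3$ constants. The group $G\subset\LB_n$ preserves $\E_G$ and permutes its generic solutions transitively.
 \end{theorem}

For types $A_2$ and $C_2$ one recovers equations \eqref{L57}. For $n=3$ we get the system of twisted cubics, of total order 12,
and two pairs of ODEs of total order 18 that admit $SO(7)$ and $PSp(6)$ respectively.

\subsection{Monge equations invariant under a torus}\label{Monge}

Let $\mathfrak p\ne0$ be a prime differential ideal of $\C\{t_1,\dots,t_r\}$ that contains no $t_j$ and is stable under all rescalings $t_j\mapsto c_jt_j$.
The generators of the rescalings act on the field of fractions of $\C\{t\}/\mathfrak p$, and the $t_j$ are differentially dependent eigenfunctions.
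Proposition \ref{indep} therefore implies:

 \begin{cor}
This differential field is not isomorphic to any $\Pp_n$, even after adjoining finitely many free unknowns.
 \end{cor}

In other words, the general solution of such a system has no invertible rational expression through arbitrary functions and their derivatives.
An example is $\sum_{j=1}^r(\p t_j/t_j)^2=0$ with $r\ge3$. In the coordinates $\log t_j$ this is the equation of null curves in $\C^r$,
whose field is isomorphic to $\Pp_{r-1}$ by Lemma \ref{linear}. The two equations are locally equivalent, so no local invariant detects the obstruction.

\section{Conclusion}\label{S5}

We have shown that passing from point transformations to transformations of arbitrary order does not increase the maximal rank of an
algebraic group acting on ODE systems. It does enlarge the list of simple groups of that rank, from type $A$ to all types except $G_2$, $F_4$, $E_8$.

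Let us relate this to earlier work. For point transformations, tori of the Cremona group and the subgroups of maximal rank were described by Demazure \cite{D}.
For $n=2$ the list $A_1$, $A_2$, $C_2$ of simple groups follows from the theorems of Lie and B\"acklund, see \cite{O,KS}. The absence of $G_2$ there is
related to Hilbert's theorem on the equation $z_1=y_2^2$ \cite{H,C}, which describes the horizontal curves for $G_2$.
For $n\ge3$, individual transformations and one-parameter groups were studied in \cite{AI,Ch,TC,MP}.

The closest predecessor of Theorem \ref{Trank} that we know is Tsui's computation of the differential essential dimension of the generic Picard--Vessiot extension with
group $(\C^\times)^n$ \cite{T}. It concerns the standard linear action of the torus, whereas in \S\ref{S1} nothing is known about the action in advance.
The gluing in Lemma \ref{glue} is the usual argument for unobstructed deformations of curves. Theorem \ref{Tfib} is related to the question of
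Martin, Murray and Rouchon on flat outputs compatible with a symmetry group \cite{MMR}. In that language, Theorems \ref{Trank} and \ref{Tfib} and Proposition \ref{obstr} apply to
algebraic symmetry groups of all rationally flat control systems.

The construction in \S\ref{real} uses only standard tools. Horizontal curves are familiar from the theory of Toda systems and minimal surfaces \cite{N}, and
Weierstrass-type parametrizations for classical groups appear in \cite{Bry,Do}. For $\mathfrak{sp}(4)$, the relation between the flag variety and jet prolongation is explained in \cite{KS}.

Several questions remain open. We have not determined the least $n$ for $F_4$ and $E_8$. We have not classified semisimple groups that have both
admissible and non-admissible factors. The difficulty is that the field $L$ of Theorem \ref{Tfib} is not known to be isomorphic to $\Pp_{n-1}$,
so the argument cannot be iterated. We do not know whether every simple subgroup of maximal rank is conjugate to the one in \S\ref{real}.
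Finally, rationality is essential in \S\ref{S1}, and our proofs say nothing about semisimple groups of local analytic transformations \eqref{LBT}.

\appendix

\section{Subfields stable under an algebraic action}\label{ApA}

 \begin{lemma}\label{interp}
Let $\C\subset L\subset K$ be fields and let $h\in K(s_1,\dots,s_d)$. If $h(c)\in L$ for all $c$ in a nonempty Zariski open subset of $\C^d$, then $h\in L(s_1,\dots,s_d)$.
 \end{lemma}

 \begin{proof}
Write $h=P/Q$, and expand $P=\sum P_\alpha e_\alpha$, $Q=\sum Q_\alpha e_\alpha$ in a basis $e_\alpha$ of $K$ over $L$, with $P_\alpha,Q_\alpha\in L[s]$.
For generic $c$, the equality $P(c)=h(c)Q(c)$ gives $P_\alpha(c)=h(c)Q_\alpha(c)$. So $h=P_\alpha/Q_\alpha$ for any $\alpha$ with $Q_\alpha\ne0$.
 \end{proof}

Let a connected solvable group $B$ act algebraically on $K$, and let $L$ be a $B$-stable subfield. For $f\in L$ and a subgroup $\{u_c\}$ isomorphic to $\C$ or $\C^\times$,
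the function $c\mapsto u_cf$ lies in $L(s)$ by Lemma \ref{interp}. So its derivative at the identity lies in $L$. Hence $L$ is stable under the Lie algebra of $B$.

 \begin{lemma}\label{eigen}
If a torus $T$ acts algebraically on $K$, then every $T$-stable subfield $L\supset\C$ is generated by eigenfunctions of $T$.
 \end{lemma}

 \begin{proof}
Let $f\in L$ and identify $T$ with $(\C^\times)^d$. By Lemma \ref{interp}, $c\cdot f=P(c)/Q(c)$ for generic $c\in T$, where $P,Q\in L[s]$ are coprime.
Normalize them so that the coefficient of some monomial $s^\psi$ in $Q$ is 1. Applying $a\in T$ to the coefficients of $P/Q$ gives $P(as)/Q(as)$.
By coprimality, the coefficients of $s^\chi$ in $P$ and $Q$ are therefore eigenfunctions of weight $\chi-\psi$.
The field that they generate is $T$-stable and contains $c\cdot f$ for generic $c$, so it contains $f$.
 \end{proof}

\end{document}
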